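\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\g{\mathfrak{g}}
\def\bq{\mathbf{q}}
\def\mz{\mathbb{Z}}
\def\mq{\mathbb{Q}}
\def\mn{\mathbb{N}}
\def\ad{{\rm ad}}
\def\id{{\rm id}}
\def\aut{{\rm Aut}}
\def\init{{\rm in}}

\title{Automorphisms, derivations and the first Hochschild cohomology group
of the positive part of a quantum Kac--Moody algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the automorphism group of $U_q^+(\g)$ for every indecomposable
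symmetrisable Kac--Moody algebra $\g$ with $n\geq2$ simple roots, over any field
and for any $q$ that is not a root of unity. It is the semidirect product of an
$n$-dimensional torus and the group of symmetries of the Cartan matrix. For finite
dimensional $\g$ this is the Andruskiewitsch--Dumas conjecture, which was proved
by Yakimov using normal elements and an embedding in a quantum torus. Neither tool
is available in infinite type. Instead, we invert one Chevalley generator at a
time and use the grading defined by conjugation by that generator. The proof
applies to all generic Nichols algebras of connected Cartan type and rank at least
two, and solves the isomorphism problem for them. We also show that, in infinite
type, the first Hochschild cohomology group has dimension $n$.
\end{abstract}

\section{Introduction}

Fix a field $K$, of any characteristic, and a scalar $q\in K^*$ of infinite order.
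Let $\g$ be the Kac--Moody algebra of an indecomposable symmetrisable generalised
Cartan matrix $A$ of size $n\geq2$. The positive part $U_q^+(\g)$ of its quantised
enveloping algebra is generated by $E_1,\dots,E_n$ subject to the quantum Serre
relations. In this paper, we find all automorphisms of $U_q^+(\g)$ and, when $\g$
is infinite dimensional, all of its derivations.

The problem goes back to Andruskiewitsch and Dumas \cite{ad}. They asked for which
braided vector spaces every automorphism of the Nichols algebra comes from an
automorphism of the braided vector space, see \cite[Problem 2]{ad}. They
conjectured that this is so for $U_q^+(\g)$ when $\g$ is finite dimensional. The
cases $\mathfrak{sl}_3$, $\mathfrak{so}_5$ and $\mathfrak{sl}_4$ were settled in
\cite{ald,cal}, \cite{ad,lau} and \cite{llopes}, respectively. Yakimov \cite{yak}
then proved the conjecture, and also dealt with cocycle twists and the isomorphism
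problem in finite type. His method, a rigidity theorem for quantum tori, has since
been applied to quantum nilpotent algebras \cite{gy} and quantum Schubert cells
\cite{jm}. The derivations of $U_q^+(\g)$ in finite type and characteristic zero
were found by Launois, Lopes and Oppong \cite{llo}. These general results all
concern algebras that lie between a quantum affine space and its quantum torus.
When $\g$ is infinite dimensional, $U_q^+(\g)$ has infinite Gelfand--Kirillov
dimension, so there is no such torus. Moreover, no nonscalar homogeneous element
$q$-commutes with all of the generators. As far as we know, neither the
automorphisms nor the derivations have been determined in any infinite type.

Our starting point is an idea used by Launois and Lenagan \cite{ll} for the quantum
grassmannian. They adjust a derivation by inner derivations until its values on two
normal elements are under control. They then localise to obtain a skew Laurent
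extension (the dehomogenisation equality), and exploit the gradings defined by
conjugation by the two elements. We observe that this does not really require
normal elements. The Serre relations imply that conjugation by $E_i$ is
diagonalisable on $U_q^+(\g)[E_i^{-1}]$, so it still defines a grading. The
subalgebra $U_q^+(\g)$ only inherits a filtration, but $E_i$ is normal in the
associated graded algebra.

For derivations, the resulting adjustment shows that a homogeneous derivation is
inner unless its weight is dominant. This is enough in indefinite type. In affine
type the multiples of the null root remain, and these are treated in an appendix.
For automorphisms, we combine the conjugation grading with the grading by height,
and tilt the combination until a given unipotent automorphism only just preserves
the corresponding filtration. The normality of $E_i$ in the associated graded
algebra then shows that no tilting was needed. The choice of an extremal slope is
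modelled on the use of extremal rays in \cite{yak}. However, we use no result from
that paper, so we also obtain a short new proof in finite type.

The conclusion is that
\[
\aut(U_q^+(\g))=(K^*)^n\rtimes\aut(A),
\]
where the torus rescales the generators and the group $\aut(A)$ of symmetries of
$A$ permutes them. If $A$ is not of finite type, then ${\rm HH}^1(U_q^+(\g))$ has
a basis consisting of the cosets of the derivations $D_1,\dots,D_n$ given by
\[
D_i(E_j)=\left\{\begin{array}{ll} E_j&\mbox{ if } j=i;\\ 0&\mbox{ otherwise.}
\end{array}\right.
\]
We prove both results for the multiparameter versions of $U_q^+(\g)$, and we
decide when two of these algebras are isomorphic.

\section{Basic definitions}\label{section-basic}

Throughout, $A=(a_{ij})$ is an indecomposable generalised Cartan matrix of size
$n\geq2$, and $\bq=(q_{ij})$ is an $n\times n$ matrix with entries in $K^*$ such
that
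\begin{equation}\label{eq-cartan}
q_{ij}q_{ji}=q_{ii}^{a_{ij}}\ \mbox{ for all } i,j,\qquad
\mbox{and no } q_{ii} \mbox{ is a root of unity.}
\end{equation}
Such a matrix is called a generic braiding matrix of Cartan type.

Set $Q:=\bigoplus_i\mz\alpha_i$ and $Q_+:=\sum_i\mn\alpha_i$. The {\em height} of
$\mu=\sum\mu_j\alpha_j$ is $\sum\mu_j$, and we write
$\langle i,\mu\rangle:=\sum_j a_{ij}\mu_j$. Let $\chi:Q\times Q\to K^*$ be the
bicharacter with $\chi(\alpha_i,\alpha_j)=q_{ij}$. Then
\begin{equation}\label{eq-chi}
\chi(\alpha_i,\mu)\chi(\mu,\alpha_i)=q_{ii}^{\langle i,\mu\rangle}.
\end{equation}
As $\mq$ is divisible, we can fix a group homomorphism $\ell:K^*\to\mq$ with
$\ell(q_{11})>0$. Since $a_{ij}\ell(q_{ii})=a_{ji}\ell(q_{jj})$ and $A$ is
indecomposable, $\ell(q_{ii})>0$ for every $i$.

The free algebra $F:=K\langle E_1,\dots,E_n\rangle$ is $Q$-graded, with $E_i$ of
{\em weight} $\alpha_i$. Unless we say otherwise, {\em homogeneous} refers to this
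grading, and $|a|$ is the weight of a homogeneous element $a$. Set
\[
\sigma_i(a):=\chi(\alpha_i,|a|)a,\qquad \delta_i(a):=E_ia-\sigma_i(a)E_i,
\]
so that $\sigma_i$ is an automorphism and
$\delta_i(ab)=\delta_i(a)b+\sigma_i(a)\delta_i(b)$. Let $L_i$ and $R_i$ denote left
and right multiplication by $E_i$. For $i\neq j$, the {\em Serre element} is
\begin{equation}\label{eq-serre}
S_{ij}:=\delta_i^{1-a_{ij}}(E_j)=\prod_{r=0}^{-a_{ij}}(L_i-q_{ij}q_{ii}^rR_i)(E_j).
\end{equation}

\begin{definition}
The algebra $U=U_\bq^+$ is the quotient of $F$ by the ideal $N$ generated by the
$S_{ij}$. Its component of weight $\mu$ is denoted by $U_\mu$.
\end{definition}

\begin{example}\label{example-standard}
Let $d_1,\dots,d_n$ be positive integers with greatest common divisor one such that
$d_ia_{ij}=d_ja_{ji}$, and set $q_{ij}:=q^{d_ia_{ij}}$. Then the relations
$S_{ij}=0$ are the usual quantum Serre relations, and $U=U_q^+(\g)$.
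\end{example}

\begin{remark}\label{remark-opposite}
The scalars in (\ref{eq-serre}) form a geometric progression from $q_{ij}$ to
$q_{ji}^{-1}$. It follows that the opposite algebra of $U$ is the algebra attached
to the transpose of $\bq$. We will use this to exchange left and right.
\end{remark}

Give $F\otimes F$ the product
$(a\otimes b)(c\otimes d)=\chi(|b|,|c|)\,ac\otimes bd$, and let
$\Delta:F\to F\otimes F$ be the homomorphism with
$\Delta(E_i)=E_i\otimes1+1\otimes E_i$. It is standard that each $S_{ij}$ is
primitive, see \cite[Appendix]{as}, so $U$ is a graded braided Hopf algebra. Let
$\partial_i(a)\otimes E_i$ and $E_i\otimes\partial_i'(a)$ be the components of
$\Delta(a)$ in $F\otimes E_i$ and $E_i\otimes F$. Then
$\partial_i(E_j)=\partial_i'(E_j)=\delta_{ij}$ and
\[
\partial_i(ab)=a\,\partial_i(b)+\chi(\alpha_i,|b|)\,\partial_i(a)b,\qquad
\partial_i'(ab)=\partial_i'(a)b+\chi(|a|,\alpha_i)\,a\,\partial_i'(b).
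\]
These maps kill the Serre elements, and so they act on $U$. We write
$(m)_p:=1+p+\dots+p^{m-1}$, which is nonzero when $p=q_{ii}$ and $m\geq1$.

Let $B_i$ be the subalgebra of $U$ generated by the finitely many elements
$\delta_i^r(E_j)$ with $j\neq i$ and $0\leq r\leq-a_{ij}$. The next two lemmas are
well known; compare \cite[Chapter 38]{lus}.

\begin{lemma}\label{lemma-ore}
The map $\delta_i$ preserves $B_i$ and is locally nilpotent on it. Moreover,
$B_i=\ker\partial_i$ and $U$ is the Ore extension $B_i[E_i;\sigma_i,\delta_i]$.
\end{lemma}

\begin{proof}
For homogeneous $a$ and $b$, the element $\delta_i^m(ab)$ is a linear combination
of the $\delta_i^r(a)\delta_i^{m-r}(b)$. The first claim therefore follows from the
Serre relations, and it implies that $U=\sum_kB_iE_i^k$. If $\partial_i(a)=0$, then
$\partial_i\delta_i(a)=\sigma_i(a)-\sigma_i(a)=0$. Hence $\partial_i(B_i)=0$, and
$\partial_i(bE_i^k)=(k)_{q_{ii}}bE_i^{k-1}$ for $b\in B_i$. By applying powers of
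$\partial_i$, we see that the $E_i^k$ are left linearly independent over $B_i$ and
that $\ker\partial_i=B_i$.
\end{proof}

\begin{lemma}\label{lemma-string}
Let $0\neq b\in B_i$ have weight $\mu$, and suppose that $\partial_i'(b)=0$. Then
the largest $r\geq0$ for which $\delta_i^r(b)\neq0$ is $-\langle i,\mu\rangle$.
\end{lemma}

\begin{proof}
Set $p:=q_{ii}$. The definitions and (\ref{eq-chi}) give
$\partial_i'\delta_i(a)=p\,\delta_i\partial_i'(a)+(1-p^{\langle i,|a|\rangle})a$.
By induction on $m\geq1$,
\[
\partial_i'\delta_i^m(b)=(m)_p\,(1-p^{\langle i,\mu\rangle+m-1})\,\delta_i^{m-1}(b).
\]
Taking $m=r+1$ shows that $p^{\langle i,\mu\rangle+r}=1$.
\end{proof}

The following proposition is the quantum Gabber--Kac theorem. It says that $U$ is
the Nichols algebra of the braiding $c(E_i\otimes E_j)=q_{ij}E_j\otimes E_i$ on
$V:=\bigoplus KE_i$. For $U_q^+(\g)$ over $\mq(q)$, see \cite[Chapter 33]{lus}. A
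proof in the generality that we need is included in Subsection~\ref{subsection-gk}.

\begin{proposition}\label{proposition-gk}
If $a\in U$ and $\partial_i(a)=0$ for all $i$, then $a\in K$.
\end{proposition}

\begin{corollary}
The algebra $U$ is a domain.
\end{corollary}

\begin{proof}
It is enough to show that $ab\neq0$ for nonscalar homogeneous $a$ and $b$. We use
induction on the height of $|a|+|b|$. Choose $i$ such that $a\notin B_i$, and let
$a'E_i^k$ and $b'E_i^l$ be the leading terms of $a$ and $b$ in
$B_i[E_i;\sigma_i,\delta_i]$. Then $k>0$, so the coefficient $a'\sigma_i^k(b')$ of
$E_i^{k+l}$ in $ab$ is nonzero by induction.
\end{proof}

We need one fact about Cartan matrices, which is part of \cite[Theorem 4.3]{kac}.

\begin{lemma}\label{lemma-kac}
Suppose that $A$ is not of finite type. If $\mu\in Q_+$ and
$\langle i,\mu\rangle\geq0$ for all $i$, then $\langle i,\mu\rangle=0$ for all $i$.
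If, in addition, $\mu\neq0$, then $A$ is of affine type.
\end{lemma}

\begin{lemma}\label{lemma-no-normal}
Suppose that $A$ is not of finite type. Let $w\in U$ be homogeneous, with
$E_iw\in KwE_i$ for all $i$. Then $w\in K$. In particular, the centre of $U$ is $K$.
\end{lemma}

\begin{proof}
Suppose that $w\neq0$ has weight $\mu$ and that $E_iw=\lambda_iwE_i$. Let $k_i$ be
the degree of $w$ in $B_i[E_i;\sigma_i,\delta_i]$. Comparison of leading terms
gives $\lambda_i=\chi(\alpha_i,\mu)q_{ii}^{-k_i}$. In the opposite algebra, the
same argument gives $\lambda_i^{-1}=\chi(\mu,\alpha_i)q_{ii}^{-k_i'}$ for some
$k_i'\geq0$. Hence $\langle i,\mu\rangle=k_i+k_i'$, by (\ref{eq-chi}). By
Lemma~\ref{lemma-kac}, each $k_i$ is zero, and Proposition~\ref{proposition-gk}
applies. The last claim follows because the centre is a graded subalgebra.
\end{proof}

\section{Automorphisms and derivations inherited from the free algebra}

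Let $\aut(\bq)$ be the group of permutations $\pi$ such that
$q_{\pi(i)\pi(j)}=q_{ij}$ for all $i,j$. For $\pi\in\aut(\bq)$ and
$t\in(K^*)^n$, the automorphism $E_i\mapsto t_iE_{\pi(i)}$ of $F$ preserves $N$.
In this way, $(K^*)^n\rtimes\aut(\bq)$ is a subgroup of the group $\aut(U)$ of
$K$-algebra automorphisms of $U$. Also, for each $i$ there is a derivation $D_i$ of
$U$ that acts on $U_\mu$ as multiplication by $\mu_i$. For $z\in U$, we write
$\ad_z$ for the inner derivation $a\mapsto za-az$.

We will prove the following extension of the conjecture of \cite{ad}, together
with its counterpart for derivations.

\begin{conjecture}\label{conjecture}
(i) $\aut(U)=(K^*)^n\rtimes\aut(\bq)$.\\
(ii) If $A$ is not of finite type, then $D_1,\dots,D_n$ give a basis for the
derivations of $U$ modulo the inner derivations.
\end{conjecture}

Let $\epsilon:U\to K$ be the character that kills every $E_i$. There may be many
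other characters: for example, $U_q^+(\widehat{\mathfrak{sl}}_2)$ maps onto a
polynomial ring in two variables. Nevertheless, $\epsilon$ can be recognised from
the algebra structure.

\begin{lemma}\label{lemma-augmentation}
Let $U'$ be the algebra attached to a second pair $(A',\bq')$ as in
Section~\ref{section-basic}, with corresponding character $\epsilon'$. Every
isomorphism $U\to U'$ maps $\ker\epsilon$ onto $\ker\epsilon'$.
\end{lemma}

\begin{proof}
For characters $\xi,\zeta$ of $U$, a $(\xi,\zeta)$-derivation is a linear map
$f:U\to K$ with $f(ab)=\xi(a)f(b)+f(a)\zeta(b)$. One example is $\xi-\zeta$. Call
$\xi$ {\em isolated} if, for every $\zeta\neq\xi$, all $(\xi,\zeta)$-derivations
and all $(\zeta,\xi)$-derivations are multiples of $\xi-\zeta$. It is enough to
show that $\epsilon$ is the unique isolated character.

Suppose that $\zeta(E_i)\neq0$, and let $f$ be an $(\epsilon,\zeta)$-derivation.
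After subtracting a multiple of $\epsilon-\zeta$, we may assume that $f(E_i)=0$.
Then $f$ kills each word that begins with $E_i$. For $j\neq i$, the relation
$S_{ij}=0$ now gives $f(E_j)\zeta(E_i)^{1-a_{ij}}=0$. Hence $f=0$. The argument for
$(\zeta,\epsilon)$-derivations is symmetric, so $\epsilon$ is isolated.

Now suppose that $\xi(E_i)\neq0$, and choose $j\neq i$ with $a_{ij}\neq0$. Then
$q_{ij}q_{ji}\neq1$. By passing to the opposite algebra if necessary, we may assume
that $q_{ji}\neq1$. Set $\zeta:=\xi\sigma_j$ and $f:=\xi\partial_j$. Then $f$ is a
$(\xi,\zeta)$-derivation with $f(E_j)=1$ and $f(E_i)=0$, whereas
$(\xi-\zeta)(E_i)=(1-q_{ji})\xi(E_i)\neq0$. Thus $\xi$ is not isolated.
\end{proof}

\section{The dehomogenisation equality for $U$}\label{section-dehom}

Fix an index $i$. In this section and the next two, we write
\[
x:=E_i,\qquad B:=B_i,\qquad \sigma:=\sigma_i,\qquad\delta:=\delta_i,\qquad
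p:=q_{ii}.
\]
If $b\in B$ is homogeneous, then $\delta^m(b)$ is a linear combination of the
$x^{m-r}bx^r$ in which $x^mb$ and $bx^m$ have nonzero coefficients. Since $\delta$
is locally nilpotent, it follows that each $u\in U$ satisfies $x^mu\in Ux$ and
$ux^m\in xU$ for large $m$. Thus the powers of $x$ form an Ore set, and we obtain
the $Q$-graded domain
\[
T:=U[x^{-1}]=\bigoplus_{k\in\mz}Bx^k.
\]
The words {\em degree} and {\em leading term} refer to the highest power of $x$ in
this decomposition. Let $\tau$ be the automorphism $t\mapsto xtx^{-1}$ of $T$.

The following isomorphism is Cauchon's deleting derivations map \cite{cau}. It
takes the place of the dehomogenisation equality of \cite{ll}. We give a proof that
makes no use of chain conditions. The variable $X$ is given weight $\alpha_i$.

\begin{proposition}\label{proposition-dehom}
There is an isomorphism of $Q$-graded algebras
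\[
\theta:B[X^{\pm1};\sigma]\longrightarrow T
\]
such that $\theta(X)=x$, and $\theta(bX^k)$ has leading term $bx^k$ for
$0\neq b\in B$. If $bX^k$ has weight $\mu$, then $\theta(bX^k)$ is an eigenvector
of $\tau$ with eigenvalue $\chi(\alpha_i,\mu)p^{-k}$.
\end{proposition}

\begin{proof}
If $bx^k\neq0$ has weight $\mu$, then
\[
\tau(bx^k)=\chi(\alpha_i,\mu)p^{-k}\,bx^k+\delta(b)x^{k-1}.
\]
Hence $\tau$ acts on the finite dimensional span of the $\delta^r(b)x^{k-r}$ by a
triangular matrix with distinct diagonal entries. This span therefore has a basis
of eigenvectors, one of which has leading term $bx^k$. The formula also shows that
the eigenvalue and the degree of an eigenvector in $T_\mu$ determine each other.
Consequently, an eigenvector in $T_\mu$ is determined by its leading term. Define
$\theta(bX^k)$ to be the one with leading term $bx^k$. This gives a linear
bijection. It is multiplicative, because a product of eigenvectors is an
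eigenvector and leading terms multiply as they do in $B[X^{\pm1};\sigma]$.
\end{proof}

\begin{lemma}\label{lemma-centre}
The centre of $T$ is contained in $U$.
\end{lemma}

\begin{proof}
Suppose that $c=\sum_{k\geq-m}b_kx^k$ is central, with $b_k\in B$, $m\geq1$ and
$b_{-m}\neq0$. The set $J:=\{u\in U\mid uc\in U\}$ is a two-sided ideal that
contains $x^m$. Choose $j\neq i$ with $a_{ij}\neq0$, and set
$b:=\delta^{2m}(E_j^{2m})\in B$. Then $b\neq0$, by Lemma~\ref{lemma-string}. Also,
$b$ is a linear combination of the $x^{2m-r}E_j^{2m}x^r$, and so $b\in J$. However,
the coefficient of $x^{-m}$ in $bc$ is $bb_{-m}\neq0$, a contradiction.
\end{proof}

\begin{corollary}\label{corollary-centre}
Let $bX^k$ be a nonzero central element of $B[X^{\pm1};\sigma]$ of weight $\nu$.
Then $k\geq0$, and $U$ has a nonzero central element of weight $\nu$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lemma-centre} to $\theta(bX^k)$.
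\end{proof}

\section{Adjusting derivations}\label{section-adjusting}

A derivation $D$ of $U$ has {\em weight} $\nu$ if $D(U_\mu)\subseteq U_{\mu+\nu}$
for all $\mu$. As $U$ is finitely generated, every derivation is a finite sum of
derivations of this kind.

The {\em degree} of a nonzero derivation $D$ is the least integer $k$ such that
$\deg D(u)\leq\deg u+k$ for all nonzero $u\in U$. This exists because $B$ is
finitely generated and because $k\leq-2$ would force $D(B)=0$ and $D(x)=0$. The
associated graded algebra of $U$ for the degree filtration is $B[X;\sigma]$. On
this algebra, $D$ induces a nonzero derivation $\overline D$ that sends $BX^l$ into
$BX^{l+k}$.

\begin{proposition}\label{proposition-adjusting}
Let $D$ be a derivation of weight $\nu$ that is not inner. Then there are an
integer $k\geq0$ and an element $z\in U_\nu$ such that $\chi(\alpha_i,\nu)=p^k$ and
$D-\ad_z$ has degree $k$. If $U$ has no nonzero central element of weight $\nu$,
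then $(D-\ad_z)(E_j)$ has degree at most $k$ for every $j$, including $j=i$.
\end{proposition}

\begin{proof}
Choose $z\in U_\nu$ so that the degree $k\geq-1$ of $D-\ad_z$ is as small as
possible, and replace $D$ by $D-\ad_z$. Write $\overline D(X)=Xc$, where
$c=bX^k\in B[X^{\pm1};\sigma]$ is zero or has weight $\nu$. Let $\overline\tau$ be
conjugation by $X$. It multiplies an element of $BX^l$ of weight $\mu$ by
$\chi(\alpha_i,\mu)p^{-l}$. Hence
$\overline\tau\,\overline D=\lambda\overline D\,\overline\tau$, where
$\lambda:=\chi(\alpha_i,\nu)p^{-k}$. For $g\in B[X;\sigma]$, apply $\overline D$ to
$Xg=\overline\tau(g)X$. This gives
$Xcg+X\overline D(g)=\lambda^{-1}X\overline D(g)+Xgc$, and so
\begin{equation}\label{eq-key}
(\lambda^{-1}-1)\overline D(g)=cg-gc.
\end{equation}

Suppose that $k=-1$. Then $\overline D(B)=0$, and so $b\neq0$. By (\ref{eq-key}),
the element $c=bX^{-1}$ commutes with $B$. In particular, it commutes with $b$,
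and it follows that $X$ commutes with $b$. Thus $c$ is central, which contradicts
Corollary~\ref{corollary-centre}. Hence $k\geq0$.

Suppose that $\lambda\neq1$, and set $z':=(\lambda^{-1}-1)^{-1}bx^k\in U_\nu$. By
(\ref{eq-key}), the nonzero derivation $D-\ad_{z'}$ has degree less than $k$,
contrary to the choice of $z$. Hence $\lambda=1$.

Now (\ref{eq-key}) says that $c$ is central. If $U$ has no nonzero central element
of weight $\nu$, then $c=0$, by Corollary~\ref{corollary-centre}; that is,
$\deg D(x)\leq k$. For $j\neq i$, we have $E_j\in B$ and so $\deg D(E_j)\leq k$.
\end{proof}

\begin{corollary}\label{corollary-dominant}
Let $D$ be a derivation of weight $\nu$ that is not inner. Then $\nu\in Q_+$, and
for each $i$ there are integers $k_i,k_i'\geq0$ such that
\[
\chi(\alpha_i,\nu)=q_{ii}^{k_i},\qquad\chi(\nu,\alpha_i)=q_{ii}^{k_i'},\qquad
\langle i,\nu\rangle=k_i+k_i'.
\]
\end{corollary}

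\begin{proof}
For the displayed equations, apply Proposition~\ref{proposition-adjusting} to $U$
and to its opposite algebra, and use (\ref{eq-chi}). As $D\neq0$, there is an $i$
with $\nu+\alpha_i\in Q_+$. If $\nu\notin Q_+$, then $\nu_i=-1$ and $\nu_j\geq0$
for $j\neq i$. This gives $\langle i,\nu\rangle\leq-2$, a contradiction.
\end{proof}

\begin{corollary}\label{corollary-height-zero}
The derivations of $U$ that preserve height are the linear combinations of
$D_1,\dots,D_n$.
\end{corollary}

\begin{proof}
Suppose that $\nu\neq0$ has height zero. Then $\nu\notin Q_+$, so a derivation of
weight $\nu$ is inner. It is then given by an element of $U_\nu$, and $U_\nu=0$. A
derivation of weight zero multiplies each $E_j$ by a scalar.
\end{proof}

\section{Transferring automorphisms to an algebra in which $E_i$ is normal}
\label{section-transferring}

An automorphism of an $\mn$-graded algebra is {\em unipotent} if it leaves the
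lowest component of every nonzero element unchanged. Its inverse is then unipotent
too. For $U$, and for subalgebras of $T$, we always use the grading by height. In
this section, we show that $U$ has no nontrivial unipotent automorphisms. We begin
with the use that will be made of normal elements.

\begin{lemma}\label{lemma-normal}
Let $G$ be an $\mn$-graded domain, let $x$ be a nonzero element in one of its
graded components, and let $\tau$ be an automorphism with $xg=\tau(g)x$ for all
$g\in G$. If $\psi$ is a unipotent automorphism of $G$, then $\psi\tau=\tau\psi$,
and $\psi(x)g=\tau(g)\psi(x)$ for all $g\in G$.
\end{lemma}

\begin{proof}
Set $\tau':=\psi\tau\psi^{-1}$, so that $\psi(x)g=\tau'(g)\psi(x)$ for all $g$. Let
$0\neq g\in G_h$. By comparing the highest and the lowest components on the two
sides, we see that $\tau'(g)\in G_h$. The lowest components then give
$xg=\tau'(g)x$. Hence $\tau'=\tau$.
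\end{proof}

We return to the notation of Section~\ref{section-dehom}, and fix a sign
$\eta=\pm1$. Let $T_{h,d}$ be the span of those eigenvectors of $\tau$ of height
$h$ whose eigenvalue $\lambda$ satisfies $\eta\,\ell(\lambda)=d$. By
Proposition~\ref{proposition-dehom}, this defines a grading of $T$ by
$\mz\times\mq$.

For a rational number $s\geq0$, give $T_{h,d}$ the {\em $s$-degree} $d-sh$. For
$0\neq t\in T$, let $w_s(t)$ be the largest $s$-degree that occurs in $t$, and let
$\init_s(t)$ be the component of $t$ of that $s$-degree. As $T$ is a domain,
\[
w_s(tt')=w_s(t)+w_s(t'),\qquad \init_s(tt')=\init_s(t)\,\init_s(t').
\]
Let $G$ be the span of the elements $\init_0(u)$, where $u$ runs through the
nonzero homogeneous elements of $U$. This is a subalgebra of $T$ that contains $x$
and is $\mn$-graded by height.

\begin{lemma}\label{lemma-g}
(i) The algebra $G$ is spanned by homogeneous eigenvectors of $\tau$. Hence
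$\tau(G)=G$, and $x$ is normal in $G$.\\
(ii) For every $s$, the map $\init_s$ identifies $G$ with the associated graded
algebra of $U$ for the filtration defined by $w_s$.
\end{lemma}

\begin{proof}
(i) The eigenvalues $\chi(\alpha_i,\mu)p^{-k}$ of $\tau$ on $T_\mu$ have distinct
images under $\ell$. So $\init_0(u)$ is an eigenvector when $0\neq u\in U_\mu$.

(ii) The map $\init_s$ identifies the associated graded algebra with the span of
the $\init_s(u)$ for $0\neq u\in U$. If $u$ is homogeneous, then
$\init_s(u)=\init_0(u)$. In general, write $u=\sum u_\mu$ with $u_\mu\in U_\mu$.
There is no cancellation between different weights, so $\init_s(u)$ is the sum of
those $\init_0(u_\mu)$ for which $w_s(u_\mu)=w_s(u)$. The span is therefore $G$.
\end{proof}

The algebra $T$ is generated by $x^{\pm1}$ and the finitely many nonzero elements
$\theta(\delta^r(E_j))$, with $j\neq i$. Multiply the latter by a large power of
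$x$, and adjoin $x$. This gives a finite set $Y\subseteq U$ of homogeneous
eigenvectors of $\tau$ such that $x\in Y$ and $Y\cup\{x^{-1}\}$ generates $T$. Note
that $\init_s(y)=y$ for $y\in Y$, so $Y\subseteq G$.

\begin{lemma}\label{lemma-transfer}
Let $\phi$ be a unipotent automorphism of $U$, and suppose that
\begin{equation}\label{eq-slope}
w_s(\phi(y))\leq w_s(y)\quad\mbox{and}\quad w_s(\phi^{-1}(y))\leq w_s(y)
\qquad\mbox{for all } y\in Y.
\end{equation}
Then there is a unipotent automorphism $\phi_s$ of $G$ that preserves $s$-degree
and satisfies $\phi_s(\init_s(u))=\init_s(\phi(u))$ for all nonzero $u\in U$.
\end{lemma}

\begin{proof}
Let $0\neq u\in U$. Since $x$ commutes with each element of $Y$ up to a scalar,
$ux^m$ is a linear combination of monomials in $Y$ for some $m\geq0$. Each monomial
has a single $s$-degree, so only monomials of $s$-degree at most $w_s(ux^m)$ are
needed. By (\ref{eq-slope}), it follows that $w_s(\phi(ux^m))\leq w_s(ux^m)$. Now
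$x$ is the component of $\phi(x)$ of lowest height, so $w_s(\phi(x))=w_s(x)$.
Therefore $w_s(\phi(u))\leq w_s(u)$.

The same holds for $\phi^{-1}$. Thus $\phi$ preserves $w_s$, and it induces an
automorphism $\phi_s$ of $G$, by Lemma~\ref{lemma-g}(ii). If $u$ is homogeneous,
then $\phi(u)$ is $u$ plus terms of greater height. Since $w_s(\phi(u))=w_s(u)$,
the element $\init_s(\phi(u))$ is $\init_s(u)$ plus terms of greater height. Hence
$\phi_s$ is unipotent.
\end{proof}

\begin{proposition}\label{proposition-central-multiple}
If $\phi$ is a unipotent automorphism of $U$, then $x^{-1}\phi(x)$ is central in
$T$.
\end{proposition}

\begin{proof}
Let $y\in Y\cap T_{h,d}$. A nonzero component of $\phi^{\pm1}(y)-y$ lies in some
$T_{h',d'}$ with $h'>h$. Thus (\ref{eq-slope}) is a finite collection of
inequalities of the form
\[
s\geq\frac{d'-d}{h'-h}.
\]
Let $s\geq0$ be the least number that satisfies all of them.

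Suppose that $s>0$. Then one of the inequalities is an equality, and so
$\init_s(\phi(y))\neq y$ or $\init_s(\phi^{-1}(y))\neq y$ for some $y\in Y$. Hence
$\phi_s\neq\id$. On the other hand, $\phi_s$ commutes with $\tau$, by
Lemma~\ref{lemma-normal}, and so it preserves the grading by $d$. It also preserves
the grading by $d-sh$. As $s\neq0$, it preserves height. Since $\phi_s$ is
unipotent, this forces $\phi_s=\id$, a contradiction.

Therefore $s=0$, and $w_0(\phi(x))\leq w_0(x)=0$. This holds for both choices of
the sign $\eta$, so all components of $\phi(x)$ have $d=0$. Consequently,
$\phi(x)=\init_0(\phi(x))=\phi_0(x)$. Lemma~\ref{lemma-normal} now gives
$\phi(x)g=xgx^{-1}\phi(x)$ for all $g\in G$. Thus $x^{-1}\phi(x)$ commutes with
$Y$, and so with $T$.
\end{proof}

\begin{theorem}\label{theorem-unipotent}
The identity is the only unipotent automorphism of $U$.
\end{theorem}

\begin{proof}
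Let $\phi$ be unipotent. By Proposition~\ref{proposition-central-multiple} and
Lemma~\ref{lemma-centre}, there are $c,c'\in U$ with $\phi(x)=xc$ and
$\phi^{-1}(x)=xc'$. Then $x=xc\,\phi(c')$, so $c\,\phi(c')=1$. As $U$ is a connected
graded domain, $c\in K$, and $c=1$ because $\phi$ is unipotent. Thus
$\phi(E_i)=E_i$, and $i$ was arbitrary.
\end{proof}

\section{The main theorems}

Recall that $K$ is any field, that $A$ is indecomposable of size $n\geq2$, and that
$\bq$ satisfies (\ref{eq-cartan}). The case $n=1$ has to be excluded, because the
polynomial ring $K[E_1]$ admits translations. We now prove the two parts of
Conjecture~\ref{conjecture}.

\subsection{Isomorphisms and automorphisms}

\begin{theorem}\label{theorem-iso}
Let $U$ and $U'$ be the algebras attached to $(A,\bq)$ and $(A',\bq')$, with
generators $E_i$ and $E_i'$. The $K$-algebra isomorphisms $U\to U'$ are precisely
the maps $E_i\mapsto t_iE'_{\pi(i)}$, where $t_i\in K^*$ and $\pi$ is a bijection
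between the index sets such that either

(a) $q'_{\pi(i)\pi(j)}=q_{ij}$ for all $i,j$, or

(b) $q'_{\pi(i)\pi(j)}=q_{ji}^{-1}$ for all $i,j$.

\noindent In both cases, $a'_{\pi(i)\pi(j)}=a_{ij}$ for all $i,j$.
\end{theorem}

\begin{proof}
Suppose that (a) or (b) holds. Then $\pi$ matches the Cartan matrices, by
(\ref{eq-cartan}). It also matches the Serre elements, since (b) merely reverses
the order of the factors in (\ref{eq-serre}). So the given maps are isomorphisms.

Conversely, let $\phi:U\to U'$ be an isomorphism. By
Lemma~\ref{lemma-augmentation}, it maps $(\ker\epsilon)^h$ onto
$(\ker\epsilon')^h$ for each $h$. Both algebras are generated in height one, so
$\phi$ induces a height preserving isomorphism $\phi_1:U\to U'$, and
$\phi_1^{-1}\phi$ is unipotent. By Theorem~\ref{theorem-unipotent}, $\phi=\phi_1$.

Hence conjugation by $\phi$ matches the height preserving derivations of $U$ with
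those of $U'$. By Corollary~\ref{corollary-height-zero}, these act in height one as
the algebras of all diagonal matrices. The only lines that are stable under all
diagonal matrices are the coordinate lines. Thus $\phi(E_i)=t_iE'_{\pi(i)}$ for
some bijection $\pi$ and some $t_i\in K^*$. After rescaling and renumbering, we may
assume that $\phi(E_i)=E_i'$, so that the two Serre ideals in $F$ are equal.

For $i\neq j$, the component of $N$ of weight $m\alpha_i+\alpha_j$ is zero when
$m\leq-a_{ij}$, and is spanned by $S_{ij}$ when $m=1-a_{ij}$. It follows that
$A'=A$, and that the two progressions
\[
q_{ij},\ q_{ij}q_{ii},\ \dots,\ q_{ji}^{-1}\qquad\mbox{and}\qquad
q'_{ij},\ q'_{ij}q'_{ii},\ \dots,\ (q'_{ji})^{-1}
\]
have the same set of terms. If $a_{ij}=0$, then $q'_{ij}=q_{ij}=q_{ji}^{-1}$.
Suppose that $a_{ij}\neq0$. Under $\ell$, the first progression becomes strictly
increasing and the second becomes an arithmetic progression. Hence
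$\ell(q'_{ii})\neq0$. The two progressions are equal if $\ell(q'_{ii})>0$, and one
is the reverse of the other if $\ell(q'_{ii})<0$. The sign of $\ell(q'_{ii})$ does
not depend on $i$, because $A$ is indecomposable. A positive sign gives (a), and a
negative sign gives (b).
\end{proof}

\begin{theorem}\label{theorem-aut}
We have $\aut(U)=(K^*)^n\rtimes\aut(\bq)$. In particular, every algebra
automorphism of the Nichols algebra $U$ is induced by an automorphism of the braided
vector space $(V,c)$.
\end{theorem}

\begin{proof}
When $\bq'=\bq$, case (b) of Theorem~\ref{theorem-iso} cannot occur, since all of
the $\ell(q_{ii})$ are positive. The maps in case (a) preserve the braiding.
\end{proof}

\begin{corollary}
Let $\g$ and $\g'$ be Kac--Moody algebras whose Cartan matrices $A$ and $A'$ are
indecomposable, symmetrisable and of size at least two. Suppose that
$q,q'\in K^*$ are not roots of unity.\\
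(i) $\aut(U_q^+(\g))=(K^*)^n\rtimes\aut(A)$.\\
(ii) $U_q^+(\g)\cong U_{q'}^+(\g')$ if and only if $A'=A$, up to renumbering, and
either $q'=q^{\pm1}$, or else $q'=-q^{\pm1}$ and every $d_ia_{ij}$ is even.
\end{corollary}

\begin{proof}
Use Example~\ref{example-standard}. The $d_i$ are determined by $A$, so
$\aut(\bq)=\aut(A)$ and (i) follows. For (ii), conditions (a) and (b) say that
$(q'q^{\mp1})^{d_ia_{ij}}=1$ for all $i,j$. The greatest common divisor of the
$d_ia_{ij}$ divides each $2d_i$, and so it is one or two.
\end{proof}

\subsection{Derivations}

For $U_q^+(\g)$ of finite type in characteristic zero, the derivations are
described in \cite{llo}. Here we deal with all of the infinite types.

\begin{theorem}\label{theorem-der}
Suppose that $A$ is not of finite type. Then each derivation of $U$ has the form
$\ad_z+\sum_{i=1}^nc_iD_i$, with $z\in U$ and uniquely determined $c_i\in K$.
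\end{theorem}

\begin{proof}
Let $D$ be a derivation of weight $\nu$ that is not inner. By
Corollary~\ref{corollary-dominant} and Lemma~\ref{lemma-kac}, we have $\nu\in Q_+$
and $k_i=k_i'=0$ for all $i$. Thus $\chi(\alpha_i,\nu)=\chi(\nu,\alpha_i)=1$ for
all $i$.

Suppose that $\nu\neq0$, which is possible only in affine type. By
Lemma~\ref{lemma-no-normal}, there is no nonzero central element of weight $\nu$.
Hence, for each $i$, Proposition~\ref{proposition-adjusting} provides
$z_i\in U_\nu$ such that $(D-\ad_{z_i})(E_j)\in B_i$ for all $j$.
Proposition~\ref{proposition-affine} in the appendix then shows that $D$ is inner,
a contradiction. So $\nu=0$, and $D$ is a linear combination of the $D_i$.

For uniqueness, note that $\ad_z(E_j)$ has no component of height one. Hence the
component of $(\ad_z+\sum c_iD_i)(E_j)$ of height one is $c_jE_j$.
\end{proof}

The first Hochschild cohomology group ${\rm HH}^1(U)$ is the quotient of the space
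of derivations by the space of inner derivations. We can therefore restate the
theorem as follows.

\begin{corollary}
Suppose that $A$ is of affine or indefinite type. Then ${\rm HH}^1(U)$, and in
particular ${\rm HH}^1(U_q^+(\g))$, is an abelian Lie algebra of dimension $n$ over
$K$. The cosets of $D_1,\dots,D_n$ form a basis.
\end{corollary}

\appendix

\section{Skew derivations and the Serre relations}

This appendix contains the two arguments that were postponed in the main text.

\subsection{Proof of Proposition~\ref{proposition-gk}}\label{subsection-gk}

We follow the pattern of Gabber and Kac \cite{gk}, with the square of the antipode
in place of the Casimir operator. No novelty is claimed for this argument, which
uses only Lemmas~\ref{lemma-ore} and~\ref{lemma-string}.

Suppose that the proposition fails. Choose a nonzero homogeneous element $a$ of
least positive height that is killed by every $\partial_i$, and let $\mu$ be its
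weight. Its height is at least two. By coassociativity,
$(\id\otimes\partial_i)\Delta(a)=\Delta(\partial_i(a))=0$ for all $i$. The
minimality of the height now gives $\Delta(a)=a\otimes1+1\otimes a$. In particular,
$\partial_i'(a)=0$. Since $a\in B_i$, Lemma~\ref{lemma-string} shows that
$\langle i,\mu\rangle\leq0$ for all $i$.

The antipode $\mathcal S$ of $U$ sends each primitive element to its negative, and
satisfies $\mathcal S(uv)=\chi(|u|,|v|)\mathcal S(v)\mathcal S(u)$. Hence
$\mathcal S^2$ multiplies a word $E_{i_1}\cdots E_{i_m}$ of weight $\mu$ by
\[
\prod_{r\neq t}q_{i_ri_t}=\chi(\mu,\mu)\prod_iq_{ii}^{-\mu_i}.
\]
This scalar is one, because $\mathcal S^2(a)=a$. However, by (\ref{eq-chi}), its
image under $\ell$ is
\[
\sum_i\mu_i\,\ell(q_{ii})\left(\tfrac12\langle i,\mu\rangle-1\right)<0,
\]
a contradiction. \qed

\subsection{A bilinear form on $U$}

For a word $f=E_{i_1}\cdots E_{i_m}$, set
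$\widehat f:=\partial_{i_m}\cdots\partial_{i_1}$, and extend linearly to $F$. Thus
$\widehat{fg}=\widehat g\,\widehat f$.

\begin{lemma}\label{lemma-form}
The rule $(f,g):=\widehat f(g)$ defines a nondegenerate symmetric bilinear form on
each $U_\mu$. If $f\in N$, then $\widehat f$ acts as zero on $U$.
\end{lemma}

\begin{proof}
For words $f=E_{i_1}\cdots E_{i_m}$ and $g=E_{j_1}\cdots E_{j_m}$ in $F_\mu$, the
product rule for the $\partial_i$ gives
\[
(f,g)=\sum_\pi\ \prod_{r<t,\ \pi(r)<\pi(t)}q_{i_ri_t},
\]
where $\pi$ runs over the permutations with $j_{\pi(r)}=i_r$ for all $r$. Replacing
$\pi$ by $\pi^{-1}$ shows that the form on $F_\mu$ is symmetric. The $\partial_i$
preserve $N$, so the form passes to $U_\mu$. It is nondegenerate there, by
Proposition~\ref{proposition-gk} and induction on height. Finally, let $f\in N$ and
$a\in U$ be homogeneous. Then $(g,\widehat f(a))=(fg,a)=0$ for all $g$ of weight
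$|a|-|f|$, and so $\widehat f(a)=0$.
\end{proof}

\subsection{Derivations whose weight is a multiple of the null root}

Define operators $e_j$ on $U$ by
$e_j(a):=E_ja-\chi(|a|,\alpha_j)^{-1}aE_j$. For $a\in U_\mu$, we have
\[
\partial_i(E_ja)=E_j\partial_i(a)+\delta_{ij}\chi(\alpha_i,\mu)a,\qquad
\partial_i(aE_j)=\delta_{ij}a+q_{ij}\partial_i(a)E_j.
\]
Hence, on elements of weight $\mu$,
\begin{equation}\label{eq-commutator}
\partial_ie_j-e_j\partial_i
=\delta_{ij}\left(\chi(\alpha_i,\mu)-\chi(\mu,\alpha_i)^{-1}\right).
\end{equation}

\begin{lemma}\label{lemma-serre-commutes}
Let $M$ be a $Q$-graded vector space with operators $\partial_i$ of weight
$-\alpha_i$ and $e_j$ of weight $\alpha_j$ that satisfy (\ref{eq-commutator}). Then
each $\widehat{S_{ij}}$ commutes with each $e_k$ on $M$.
\end{lemma}

\begin{proof}
Let $f=E_{i_1}\cdots E_{i_m}$ have weight $\beta$. Let $f_t$ be the word obtained
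by deleting the $t$th letter, and set $\beta_t:=\sum_{r<t}\alpha_{i_r}$. On
$M_\mu$, we have
\begin{align*}
\widehat fe_k-e_k\widehat f
&=\sum_{t:\,i_t=k}
\left(\chi(\alpha_k,\mu-\beta_t)-\chi(\mu-\beta_t,\alpha_k)^{-1}\right)
\widehat{f_t}\\
&=\chi(\alpha_k,\mu-\beta+\alpha_k)\,\widehat{\partial_k(f)}
-\chi(\mu,\alpha_k)^{-1}\,\widehat{\partial_k'(f)}.
\end{align*}
By linearity, this holds for all $f\in F_\beta$. The result follows, because
$\partial_k(S_{ij})=\partial_k'(S_{ij})=0$ in $F$.
\end{proof}

\begin{proposition}\label{proposition-affine}
Suppose that $A$ is not of finite type. Let $0\neq\nu\in Q_+$ satisfy
$\chi(\alpha_i,\nu)=\chi(\nu,\alpha_i)=1$ for all $i$, and let $D$ be a derivation
of weight $\nu$. Suppose that for each $i$ there is $z_i\in U_\nu$ such that
$(D-\ad_{z_i})(E_j)\in B_i$ for all $j$. Then $D$ is inner.
\end{proposition}

\begin{proof}
In weight $\nu$, the right hand side of (\ref{eq-commutator}) vanishes, and
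$e_j(z)=-\ad_z(E_j)$ for $z\in U_\nu$. Set $M:=U\oplus Kv$, where $v$ is a new
vector of weight $\nu$, and extend the operators to $M$ by
\[
\partial_i(v):=\partial_i(z_i),\qquad e_j(v):=-D(E_j).
\]
Since $B_i=\ker\partial_i$, the hypothesis gives
\[
\partial_ie_j(v)=\partial_ie_j(z_i)=e_j\partial_i(z_i)=e_j\partial_i(v).
\]
Thus (\ref{eq-commutator}) holds on $M$.

For $i\neq j$, set $w:=\widehat{S_{ij}}(v)\in U$. By
Lemmas~\ref{lemma-serre-commutes} and~\ref{lemma-form}, we have
$e_k(w)=\widehat{S_{ij}}(e_k(v))=0$ for all $k$. Hence $w\in K$, by
Lemma~\ref{lemma-no-normal}. However, $w$ lies in the component of weight
$\nu-|S_{ij}|$, and this weight is nonzero because
$\langle i,\nu-|S_{ij}|\rangle=a_{ij}-2$. So $w=0$. Thus each $\widehat{S_{ij}}$
acts as zero on $M$, and therefore so does $\widehat f$ for every $f\in N$.

It follows that $f\mapsto\widehat f(v)$ is a well defined linear functional on
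$U_\nu$. By Lemma~\ref{lemma-form}, there is $z\in U_\nu$ such that
$\widehat f(z-v)=0$ for all $f\in U_\nu$. Taking $f=E_ig$, and using nondegeneracy
again, gives $\partial_i(z-v)=0$ for all $i$. By (\ref{eq-commutator}), the element
$e_j(z-v)\in U_{\nu+\alpha_j}$ is then killed by every $\partial_i$. It is
therefore zero, by Proposition~\ref{proposition-gk}. This says that
$D(E_j)=\ad_z(E_j)$ for all $j$, and so $D=\ad_z$.
\end{proof}

\end{document}
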